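# Can symplectic fusion coefficients be calculated from the depth rule?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The depth rule reduces a WZNW fusion coefficient to a count of couplings of small depth, provided the couplings can be labelled so that each has a depth. We give such a labelling for $\widehat{sp}(2n)$, in every rank and at every level. A coupling is a symmetric integer solution of the tropical cube recurrence obeying explicit inequalities, and its depth is the largest of $n$ differences of its entries. This yields all threshold levels, and expresses every fusion coefficient as the number of lattice points in a polytope. Formulas of this kind were available for $\widehat{su}(N)$ and $\widehat{sp}(4)$. The derivation uses Frobenius splitting to build a basis of $\widehat{su}(2n+1)$ couplings that is compatible with charge conjugation.

## 1. Introduction

The fusion coefficients $\mathcal N^{(k)\,\nu}_{\lambda\mu}$ of a WZNW model at level $k$ can be obtained from the formulas of Verlinde [1] or of Kac and Walton [2], both of which involve cancellations. The depth rule of Gepner and Witten [3] promises a direct count. Kirillov, Mathieu, Sénéchal and Walton [4] put it in the form
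$$\mathcal N^{(k)\,\nu}_{\lambda\mu}=\#\{\text{couplings with }k_0\le k\},\qquad k_0=(\lambda,\theta)+\text{depth},\tag{1.1}$$
where $\theta$ is the highest root and $k_0$ is the threshold level of the coupling. They observed that the usual tableaux have no definite depth. Their substitute, the crystal depth, is exact for $\widehat{su}(3)$ and fails for $\widehat{su}(4)$.

Threshold formulas for $\widehat{su}(4)$ and $\widehat{sp}(4)$ were later obtained from elementary couplings [5,6]. A linear-algebra form of the depth rule was proved for all simple Lie algebras [7], and puzzles give a positive rule for $\widehat{su}(N)$ at each level [8]. Recently Fei [9] solved the $\widehat{su}(N)$ threshold problem in all ranks, using theta bases and tropical Pfaffians. To our knowledge, neither a positive rule nor a threshold formula was known in all ranks for any other series. Here we give both for $\widehat{sp}(2n)$ (Theorem 2).

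We pass through a rule for $\widehat{su}(N)$ (Theorem 1). Fei's Pfaffians are what led us to the cube recurrence, whose relation to spinors is known [10]. We expect the simplest case of Theorem 1 to describe his lattice points in other coordinates, and we claim no priority for it. Our proof is independent of his and also controls charge conjugation. This allows us to apply Hong's twining formula [11], much as Hong and Shen folded tensor product multiplicities [12].

Sections 2 and 3 set up the problem and state the rules, which are proved in sections 4 and 5 and the appendix. Section 6 contains examples.

## 2. The depth rule as a problem on polynomials.

### 2.1. The refined depth rule.

Let $N\ge3$. We write an $su(N)$ weight as $\lambda=\sum_a\lambda(a)\epsilon_a$ with $\sum_a\lambda(a)=0$. Its Dynkin labels are $\lambda_a=\lambda(a)-\lambda(a+1)$ and $\lambda_0=k-(\lambda,\theta)$. The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, and $E_{ab}$ are the matrix units.

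For $\lambda,\mu,\nu$ integrable at level $k$, Feingold and Fredenhagen [7] proved that
$$\mathcal N^{(k)\,\nu}_{\lambda\mu}=\dim\{v\in V(\mu)_{\nu-\lambda}:\ E_{a,a+1}^{\lambda_a+1}v=0\ \text{ for all }a\in\mathbb Z/N\}.\tag{2.1}$$
By $su(2)$ theory, the $a$th condition is equivalent to $E_{a+1,a}^{\nu_a+1}v=0$.

### 2.2. Winding the affine diagram.

The pairs $\{1,2\},\{1,3\},\{2,4\},\dots,\{N-2,N\},\{N-1,N\}$ are the edges of an $N$-cycle. Number them $0,\dots,N-1$ in this order. The corresponding positive roots are
$$\beta_0=\alpha_1,\qquad \beta_i=\alpha_i+\alpha_{i+1}\ \ (1\le i\le N-2),\qquad \beta_{N-1}=\alpha_{N-1}.$$
A *winding* is a bijection $\pi:\mathbb Z/N\to\{1,\dots,N\}$ that runs once around this cycle. If the $i$th edge is $\{\pi(a),\pi(a+1)\}$, set
$$m_i=\lambda_a\ \text{ if }\pi(a)>\pi(a+1),\qquad m_i=\nu_a\ \text{ otherwise}.\tag{2.2}$$
After renumbering the basis of $\mathbb C^N$ by $\pi$, the conditions in (2.1) read $E_{-\beta_i}^{m_i+1}v=0$. Only roots of height at most two now occur. Set also
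$$d_i=\sum_{j\le i}\big[\nu(\pi^{-1}j)-\lambda(\pi^{-1}j)-\mu(N+1-j)\big].\tag{2.3}$$
The coefficient vanishes unless these are integers, which we assume.

Let $U$ be the group of lower unitriangular matrices $x$, and $B$ the group of invertible upper triangular ones. Put $y_i(s)=1+sE_{i+1,i}$. Give $x_{ab}$ the degree $\epsilon_b-\epsilon_a$, and write $\deg_if$ for the degree in $s$ of $f\big(x(1+sE_{-\beta_i})\big)$.

The module $V(\mu)$ is spanned by products of minors, $\mu_j$ of them taken on the last $j$ rows. Restriction to $U$ identifies it with the polynomials such that $\deg_sf(y_i(s)x)\le\mu_{N-i}$ for all $i$ [13]. The constant $1$ is the lowest weight vector. Hence (2.1) is the dimension of the space $\mathcal F$ of polynomials on $U$, homogeneous of degree $\sum d_i\alpha_i$, with
$$\deg_sf(y_i(s)x)\le\mu_{N-i}\quad(1\le i<N),\qquad \deg_if\le m_i\quad(0\le i<N).\tag{2.4}$$

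## 3. A depth for every coupling.

### 3.1. Cube arrays.

Write $[i,j]=\{i,\dots,j\}$, $[i]=[1,i]$, and $Sa=S\cup\{a\}$. A *cube array* assigns an integer $M_S$ to every $S\subseteq[N]$, so that for all $a<b<c$ outside $S$
$$M_{Sb}+M_{Sac}=\min\big(M_{Sa}+M_{Sbc},\ M_{Sc}+M_{Sab},\ M_S+M_{Sabc}+m_{|S|+1}\big).\tag{3.1}$$
Without its last term, this is the tropical Plücker relation familiar from canonical bases [14]. We impose the boundary values
$$M_{[i]}=d_i,\qquad M_{[i+1,N]}=0\qquad(0\le i\le N),\tag{3.2}$$
with $d_0=d_N=0$. We shall see that the values on the intervals inside $[2,N-1]$ can be chosen freely and determine the rest.

The array is *admissible* if
$$M_{[i-1]\cup\{i+1\}}\ge d_i-\mu_{N-i},\qquad M_{\{i\}\cup[i+2,N]}\ge0\qquad(1\le i<N),\tag{3.3}$$
$$M_{\{1,N\}}\ge d_1-m_0,\qquad M_{[2,N-1]}\ge d_{N-1}-m_{N-1}.\tag{3.4}$$

### 3.2. The rule for $\widehat{su}(N)$.

> **Theorem 1.** *For any winding, and any $\lambda,\mu,\nu$ integrable at level $k$, the coefficient $\mathcal N^{(k)\,\nu}_{\lambda\mu}$ is the number of admissible cube arrays.*

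For the winding $(\pi(1),\dots,\pi(N))=(1,3,5,\dots,6,4,2)$, the level enters only through $m_0=\lambda_0$. Then (1.1) holds with depth $d_1-M_{\{1,N\}}$, the couplings being the arrays that obey all the other inequalities.

### 3.3. The rule for $\widehat{sp}(2n)$.

Put $N=2n+1$, $o=n+1$ and $\bar a=N+1-a$. For an $sp(2n)$ weight with Dynkin labels $\lambda_1,\dots,\lambda_n$, the last root being long, set
$$\lambda(a)=\lambda_a+\dots+\lambda_n\ \ (a\le n),\qquad\lambda(o)=0,\qquad\lambda(\bar a)=-\lambda(a).$$
Thus $(\lambda,\theta)=\lambda(1)$. These components also define a self-conjugate $su(N)$ weight $\tilde\lambda$, with labels $(\lambda_1,\dots,\lambda_n,\lambda_n,\dots,\lambda_1)$.

Apply section 3.1 to $\tilde\lambda,\tilde\mu,\tilde\nu$ with the winding
$$(\pi(1),\dots,\pi(n))=(n,n-2,\dots,n-3,n-1),\qquad\pi(\bar a)=\overline{\pi(a)}.\tag{3.5}$$
This gives $m_{n-2j}=\lambda_j$, $m_{n+1-2j}=\nu_{n+1-j}$ for $j\ge1$, and $m_{2n-i}=m_i$. The level would enter only through $m_n$, and we set $m_n=\infty$.

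Let $S^*$ be the complement of $\{\bar a:a\in S\}$. An array is *symmetric* if $M_{S^*}=M_S$ for all $S$. A set is *isotropic* if it contains neither $o$ nor a pair $\{a,\bar a\}$. A *symplectic coupling* is a symmetric admissible array with $m_n=\infty$, and its depth is
$$\operatorname{depth}(M)=\max\{M_{So}-M_S:\ S\text{ isotropic},\ |S|=n-1\}.\tag{3.6}$$
None of this depends on $k$.

> **Theorem 2.** *Let $\lambda,\mu,\nu$ be $sp(2n)$ weights integrable at level $k$. Then $\mathcal N^{(k)\,\nu}_{\lambda\mu}$ is the number of symplectic couplings $M$ with*
> $$k_0(M)=(\lambda,\theta)+\operatorname{depth}(M)\le k.$$
> *These couplings are the lattice points of a rational polytope in $n(n-1)$ variables. As the weights and the level vary, the polytopes are the slices of a single rational polyhedral cone.*

The proof will show that $n$ suitably chosen sets $S$ suffice in (3.6).

## 4. The valuation machinery.

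The space $\mathcal F$ is the kernel of an integer matrix, so its dimension is unchanged on reduction modulo a large prime $p$. In this section and the appendix, functions have coefficients in $\mathbb F_p$, and varieties are taken over its algebraic closure.

### 4.1. Charts and chambers.

Let $\mathbf i=(i_1,\dots,i_L)$ be a reduced word for the longest permutation $w_0$, and put $w_l=s_{i_1}\cdots s_{i_l}$. The product $x=y_{i_1}(t_1)\cdots y_{i_L}(t_L)$ embeds a torus in $U$ as an open subset [14]. We call it a *chart*.

Any two words are related by commutations, which merely permute the $t_l$, and by *flips*. For $j=i\pm1$ a flip reads
$$y_i(X)y_j(Y)y_i(Z)=y_j(X')y_i(Y')y_j(Z'),\qquad (X',Y',Z')=\Big(\frac{YZ}{X+Z},\,X+Z,\,\frac{XY}{X+Z}\Big).\tag{4.1}$$

Let $\Delta_{I,J}$ be the minor with rows $I$ and columns $J$. Put $P_j=\Delta_{[N-j+1,N],[j]}$ and $\Pi=P_1\cdots P_{N-1}$. Each $P_j$ is a monomial in every chart (section A.2). So the ring $R=\mathbb F_p[U][\Pi^{-1}]$ consists of Laurent polynomials in every chart. For $m=(m_1,\dots,m_{N-2})$, let
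$$R(m)=\{f\in R:\ \deg_if\le m_i\text{ for }1\le i\le N-2\}.$$
Then $R(m)R(m')\subseteq R(m+m')$ and $\deg_iP_j=(\omega_j,\beta_i)$. All functions below are homogeneous.

The *chambers* of $\mathbf i$ are the sets $S=w_l[i]$. The *value* of a monomial $t^g$ at $S$ is the sum of the $g_{l'}$ with $l'>l$ and $i_{l'}=i$. Let $v_S(f)$ be the least value at $S$ of a monomial of $f$, and put $v_\emptyset=v_{[N]}=0$.

The valuation $v_S$ depends only on $S$. Indeed, a flip lying wholly before or wholly after position $l$ commutes with the scaling that defines $v_S$. Moreover, replacing $w_l$ by $w_ls_j$ with $j\ne i$ changes nothing, and such steps connect all $w$ with $w[i]=S$.

A monomial is determined by its values on the chambers. These are arbitrary integers, except that they vanish on the sets $[i+1,N]$. If $f$ has degree $\sum d_i\alpha_i$, the numbers $v_S(f)$ satisfy (3.2).

The *leading monomial* of $f$ is the one with $(g_L,\dots,g_1)$ lexicographically least. We call $f$ *pointed* in a chart if a single monomial attains $v_S(f)$ for all its chambers $S$. That monomial is then the leading one. Products of pointed functions are pointed.

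### 4.2. The inequalities as valuations.

**Lemma 1.** *A function $f\in R(m)$ of degree $\sum d_i\alpha_i$ lies in $\mathcal F$ if and only if the numbers $v_S(f)$ satisfy (3.3) and (3.4).*

*Proof.* Take a word ending in $j$. The locus $t_L=0$ maps onto a dense subset of the irreducible hypersurface $P_j=0$, and $P_j$ vanishes simply there. Hence the valuation of the chamber $w_0s_j[j]=\{N-j\}\cup[N-j+2,N]$ is the order along $P_j=0$. The second family in (3.3) therefore says that $f$ is a polynomial.

In a word beginning with $i$, left multiplication by $y_i(s)$ shifts $t_1$ by $s$. The degree in $s$ is thus $d_i-v_{s_i[i]}(f)$, which gives the first family.

Finally, take a word ending in $2,1,2,3,\dots,N-1$, in which the letter $1$ occurs only once. We have
$$y_2(X)y_1(Y)y_2(Z)y_1(s)=y_2\Big(X+\frac{Zs}{Y+s}\Big)\,y_1(Y+s)\,y_2\Big(\frac{YZ}{Y+s}\Big).$$
For large $s$ the three arguments behave as $X+Z$, $s$ and $YZ/s$. So $\deg_0f$ is $d_1$ minus the lowest exponent of $Z$, and that exponent is $v_{\{1,N\}}(f)$. The other inequality in (3.4) follows by exchanging the letters $i$ and $N-i$. ∎

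### 4.3. Improving a function by Frobenius.

We need to optimize all the $v_S$ at once. For Calabi–Yau pairs, such simultaneous optimization is known as valuative independence [15]. In our case it follows directly from the standard Frobenius splitting of the flag variety [16].

In a chart, let $\phi$ send $t^g$ to $t^{g/p}$ if $p$ divides every $g_l$, and to zero otherwise. Equivalently, $\phi(f)\Omega=C(f\Omega)$, where $\Omega=\bigwedge_l dt_l/t_l$ and $C$ is the Cartier operator, which does not depend on coordinates [16, §1.3].

A flip preserves $\Omega$ up to sign, because $XY=Y'Z'$, $YZ=X'Y'$ and $YY'=XY+YZ$. So $\phi$ is the same in all charts, and
$$v_S(\phi f)\ge v_S(f)/p\quad\text{for all }S.\tag{4.2}$$

In matrix entries, $\Omega=\pm\,dx/\Pi$. To see this, write $x=x^\circ y_{N-1}(t_{N-1})\cdots y_1(t_1)$ with $x^\circ$ of size $N-1$. Then $x_{Nj}=t_j\cdots t_{N-1}$ and $P_j(x)=P_{j-1}(x^\circ)x_{Nj}$, and the formula follows by induction on $N$.

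It follows that $\phi(f)=\operatorname{Tr}(\Pi^{p-1}f)$ for polynomial $f$. Here $\operatorname{Tr}$ replaces each exponent $e$ by $(e+1)/p-1$, and kills the monomial if one of these is not an integer. The same formula holds in the coordinates $(x',s)$ defined by $x=x'(1+sE_{-\beta_i})$ and $x'_{i+2,i}=0$, since their Jacobian is one.

Now $\deg_i\Pi=2$. So $\deg_if\le pm_i$ implies
$$\deg_i\phi f\le\frac{pm_i+2(p-1)+1}{p}-1<m_i+1 .$$
This is where the bound on the heights is used. Since $\phi(\Pi^pf)=\Pi\,\phi(f)$, we conclude that
$$\phi\,R(pm)\subseteq R(m).\tag{4.3}$$

**Lemma 2.** *If $f,f'\in R(m)$ have the same leading monomial in some chart, there is $f''\in R(m)$ with that leading monomial and with $v_S(f'')\ge\max(v_S(f),v_S(f'))$ for every $S$.*

*Proof.* Let $q=p^e$ exceed all the numbers $|v_S(f')-v_S(f)|$, and put $f_1=\phi^e(f^{q-1}f')$. It has the same leading monomial, and lies in $R(m)$ by (4.3). By (4.2),
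$$v_S(f_1)\ge v_S(f)+\frac{v_S(f')-v_S(f)}{q}.$$
Valuations are integers. So $v_S(f_1)\ge v_S(f)$ for all $S$, with strict inequality whenever $v_S(f')>v_S(f)$. Replace $f$ by $f_1$ and repeat. Finitely many steps suffice. ∎

### 4.4. From functions to arrays.

A flip replaces one chamber $T$ by another, $T'$. These are the two sets on the left of a relation (3.1), and the six sets on its right are chambers of both words. Every relation arises in this way: take $w_l$ to list $S$ first, followed by $a,b,c$.

**Lemma 3.** *Let $\mathbf i$ and $\mathbf i'$ differ by a flip. Let $M_S$ be the chamber values of a monomial $t^g$ of the chart $\mathbf i$, and compute $M_{T'}$ from (3.1).*

*(a) If $f\in R(m)$ is pointed at $t^g$ and $v_{T'}(f)\ge M_{T'}$, then equality holds, $f$ is pointed in $\mathbf i'$, and its two leading coefficients agree.*

*(b) Such an $f$ exists.*

This local statement is proved in the appendix.

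**Proposition 4.** *The chamber values of any monomial $t^g$, in any chart, extend uniquely to a solution $M$ of (3.1). There is $f_M\in R(m)$, pointed in every chart with leading coefficient $1$, such that $v_S(f_M)=M_S$ for all $S$. Every $f\in R(m)$ with leading monomial $t^g$ has $v_S(f)\le M_S$ for all $S$.*

*Proof.* Choose a walk among reduced words that starts at the given one and traverses every flip. Propagate the chamber values along it by (3.1).

Suppose $f$ is pointed, with the propagated values, in all the charts met so far. Lemma 3(b) supplies $f'$ for the next flip, and also starts the induction. Apply Lemma 2 to $f$ and $f'$ in the current chart. The result is still pointed there. By Lemma 3(a), used forwards once and backwards along the walk, it is pointed with the propagated values in the next chart and in all the earlier ones.

At the end we have a function whose valuations obey every relation (3.1), and whose leading coefficients all agree. Normalize it to obtain $f_M$. The array is unique because the walk visits every chamber.

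For the last assertion, apply Lemma 2 to $f_M$ and $f$. Lemma 3(a) forces $v_S(f'')=M_S$ for all $S$. ∎

*Proof of Theorem 1.* If $M$ is admissible, then $f_M\in\mathcal F$ by Lemma 1. Conversely, let $f\in\mathcal F$ be nonzero. The array $M$ of its leading monomial satisfies $M_S\ge v_S(f)$, so it is admissible. The leading monomials of $\mathcal F$ therefore correspond exactly to the admissible arrays, and these $f_M$ form a basis. ∎

The free coordinates mentioned after (3.2) come from the word $(1,\dots,N-1,\ 1,\dots,N-2,\ \dots,\ 1)$, whose chambers are the intervals.

## 5. From $\widehat{su}(2n+1)$ to $\widehat{sp}(2n)$.

### 5.1. The trace of charge conjugation.

Hong's twining formula [11], for three points on the sphere, states the following. The diagram automorphism acts on the $\widehat{su}(2n+1)$ conformal blocks with weights $\tilde\lambda,\tilde\mu,\tilde\nu$ at level $2k+1$. Its trace there is the $\widehat{sp}(2n)$ coefficient $\mathcal N^{(k)\,\nu}_{\lambda\mu}$.

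A basis adapted to all levels cannot in general be permuted by this automorphism. For three adjoints of $su(3)$, the trace vanishes at level 3, so the two basis vectors would have to be exchanged. Yet one of them spans the invariant line of level 2. We therefore work first at a fixed level, with the winding (3.5) and
$$m_n=2\lambda_0+1,\qquad\lambda_0=k-\lambda(1).\tag{5.1}$$

**Lemma 5.** *The $\widehat{sp}(2n)$ coefficient is the number of symmetric admissible arrays with parameter (5.1).*

*Proof.* Let $\tau$ be the automorphism with $\tau y_i(t)=y_{N-i}(t)$. It preserves $\mathcal F$, and $v_S(f\circ\tau)=v_{S^*}(f)$.

Expand $f_M\circ\tau=\sum c_{M'}f_{M'}$. In a chart having $S$ as a chamber, the $f_{M'}$ are pointed at distinct monomials. Hence $v_S$ of the sum is the least $M'_S$ that occurs. So $c_{M'}\ne0$ requires $M'_S\ge M_{S^*}$ for all $S$.

For $M'=M$, summing over $S$ shows that $M$ is symmetric. In that case $c_M=1$, because $f_M$ has leading coefficient $1$ in every chart. The trace of $\tau$ is thus congruent to the number of symmetric admissible arrays modulo every large prime. In characteristic zero it equals that number.

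It remains to compare $\tau$ with Hong's action. A conformal block is an invariant trilinear form on $V(\tilde\lambda)\otimes V(\tilde\mu)\otimes V(\tilde\nu)^*$. Evaluate it on the highest vector of the first factor and the lowest vector of the third, and identify $V(\tilde\mu)^*$ with $V(\tilde\mu)$ by the contravariant form. This map is injective, and the null vectors place its image in the space (2.1) [3,7]. It is therefore an isomorphism, and it respects the diagram automorphism up to an overall sign.

Since $\pi(\bar a)=\overline{\pi(a)}$, the diagram automorphism and $\tau$ permute the root spaces in the same way. They thus differ by conjugation with a diagonal matrix. On the weight space containing $\mathcal F$, the two involutions are then proportional, so they agree up to sign. Both traces are nonnegative, and hence they are equal. ∎

### 5.2. Removing the level from the recurrence.

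Let $S$ be isotropic of size $n-1$, and let $\{a,\bar a\}$ be the pair that it does not meet. For a symmetric array, the relation (3.1) on $a,o,\bar a$ becomes
$$2M_{So}=\min(M_{Sa}+M_{S\bar a},\ 2M_S+m_n).$$
The second term is odd or infinite, so it cannot be the minimum. Thus
$$2M_{So}=M_{Sa}+M_{S\bar a},\tag{5.2}$$
and, for the parameter (5.1),
$$M_{So}-M_S\le\lambda_0.\tag{5.3}$$

The elements $\tilde s_i=s_is_{N-i}$ for $i<n$, together with $\tilde s_n=s_ns_{n+1}s_n$, generate the Weyl group of $sp(2n)$. Fix a reduced expression for $w_0$ in these generators, and expand it to a word $\mathbf i$. Its chambers are some isotropic sets $S$, their partners $S^*$, and one set $So$ for each of the $n$ letters $\tilde s_n$.

Give these chambers values that are invariant under $S\mapsto S^*$ on the isotropic sets and satisfy (5.2). In the case (5.1), require also (5.3) for the $n$ sets $So$. By Proposition 4 the values extend uniquely to an array; the case $m_n=\infty$ is covered by taking $m_n$ large. Flipping each $s_ns_{n+1}s_n$ gives $M_{(So)^*}=M_{So}$. So $M_S$ and $M_{S^*}$ are two arrays that agree on the chambers of $\mathbf i$, and $M$ is symmetric.

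We obtain a bijection between the symmetric arrays with parameter (5.1) and the symmetric arrays with $m_n=\infty$ that obey these $n$ inequalities.

**Lemma 6.** *Corresponding arrays agree on all the sets in (3.3), (3.4) and (3.6).*

*Proof.* We show that these entries are determined by the chambers of $\mathbf i$, using only symmetry, (5.2), and the relations (3.1) with $|S|\le n-2$. None of these involves $m_n$.

Every isotropic set, and every set $So$ in (3.6), is a chamber of some expression for $w_0$ in the $\tilde s_i$. Such expressions are connected by braid moves. A move of length three involves only a relation with $|S|\le n-3$.

Consider the move $\tilde s_{n-1}\tilde s_n\tilde s_{n-1}\tilde s_n\to\tilde s_n\tilde s_{n-1}\tilde s_n\tilde s_{n-1}$. Suppress the common isotropic set of size $n-2$, and call the five central letters $1,\dots,5$. We know the entries at $\emptyset,1,2,5,12,23,25,35,45$, and we need those at $13,14,34,4$. They are found in turn:

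- The relation on $2,3,5$ gives $M_3$, since $M_{235}=M_{25}$.
- The relation on $1,2,3$ gives $M_{13}$, since $M_{123}=M_{12}$.
- Equation (5.2) gives $M_{14}=2M_{13}-M_{12}$ and $2M_{34}=M_{14}+M_{45}$.
- The relation on $3,4,5$ gives $M_4$, since $M_{345}=M_{45}$.

The inverse move is obtained by reversing the order of the letters. With symmetry, this covers (3.3) and (3.6).

For (3.4), put $T_j=\{1,N\}\cup[2,j-1]$. The entry at $T_{n+1}=([2,n]\cup\{o\})^*$ is known. For $j=n,\dots,2$, the relation with $S=[2,j-1]$ and letters $1,j,N$ expresses $M_{T_j}$ through $M_{T_{j+1}}$ and isotropic entries. Finally $T_2=\{1,N\}$ and $T_2^*=[2,N-1]$. ∎

The bijection therefore preserves admissibility. It also shows that the $n$ inequalities (5.3) attached to $\mathbf i$ imply all the others. Together they say that $\operatorname{depth}(M)\le\lambda_0$. With Lemma 5, this proves the counting formula of Theorem 2.

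### 5.3. The cone of couplings.

Fix a chart, and regard $M_S$ as a function of the chamber values and of $m$. By (3.1) it is piecewise linear and positively homogeneous.

If $f_M\in R(m)$ and $f_{M'}\in R(m')$, their product lies in $R(m+m')$, and leading monomials multiply. By the last assertion of Proposition 4, $M_S$ is superadditive. It is therefore concave, and so is a minimum of finitely many rational linear forms. This remains true for $m_n=\infty$.

Now use the word $\mathbf i$ of section 5.2. Symmetry, (3.2) and (5.2) are linear equations on its chamber values, and leave $n(n-1)$ variables. By concavity, (3.3) and (3.4) amount to finitely many homogeneous linear inequalities in these variables and the weights. The conditions (5.3), dominance and integrability are linear as well. So we obtain a rational polyhedral cone.

Its slices are bounded, since a nonempty unbounded slice would have a multiple with infinitely many lattice points. This completes the proof of Theorem 2. ∎

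## 6. Testing the rule.

The following examples were worked by hand.

*Example 1:*

Take $n=1$, so that $sp(2)=su(2)$. Then $d_1=d_2=\nu_1-\lambda_1+\mu_1$, and (5.2) gives $M_2=d_1/2$. Admissibility becomes the three triangle inequalities, and $k_0=(\lambda_1+\mu_1+\nu_1)/2$, as expected.

*Example 2:*

The crystal depth fails for the $\widehat{su}(4)$ weights $\lambda=\mu=\nu=(1,2,1)$. It gives the thresholds $4,5,5,5,6$ in place of $5,5,5,5,6$ [4]. With the winding $(1,3,4,2)$ we have $d=(2,3,2)$ and $(m_1,m_2,m_3)=(1,1,2)$. There are five couplings:

| $(M_2,M_3,M_{23})$ | $(1,0,0)$ | $(1,0,1)$ | $(1,1,1)$ | $(2,0,1)$ | $(2,1,1)$ |
|---|---|---|---|---|---|
| $M_{14}$ | 1 | 1 | 1 | 1 | 0 |
| $k_0=6-M_{14}$ | 5 | 5 | 5 | 5 | 6 |

These are the correct thresholds.

*Example 3:*

For $\widehat{sp}(4)$ put $u=M_2$, $z=M_{35}$ and
$$d_1=\nu_2-\lambda_2+\mu_1+\mu_2,\qquad e=\tfrac12d_2=\tfrac12(\nu_1-\lambda_1+\mu_1)+\nu_2-\lambda_2+\mu_2,$$
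where $e$ must be an integer. The recurrence gives
$$M_3=\min(u-z,\ e-z,\ \nu_2),\qquad M_{13}=\min(d_1+e+z,\ 2e+M_3)-u,$$
$$M_4=\min(M_3,\ M_{13}-e)-z,\qquad M_{15}=\min(d_1+2z,\ 2e,\ e+z+\nu_2)-u.$$
The couplings are the integer pairs $(u,z)$ with
$$u\ge d_1-\mu_1,\quad z\ge0,\quad M_{13}\ge2e-\mu_2,\quad M_4\ge0,\quad M_{15}\ge d_1-\lambda_1,$$
and $k_0=\lambda_1+\lambda_2+z+\max(0,e-u)$. Writing thresholds as subscripts, one finds
$$(1,1)\otimes(1,1)=(0,0)_2\oplus(0,1)_2\oplus(2,0)_2\oplus(2,0)_3\oplus(0,2)_3\oplus(0,3)_3\oplus2(2,1)_3\oplus(4,0)_4\oplus(2,2)_4.$$
The dimensions add up to $16^2$. At level 2 the quantum dimensions give $(\sqrt5)^2=1+2+2$.

## 7. Conclusion.

The depth rule computes every $\widehat{sp}(2n)$ fusion coefficient, once the couplings are labelled by symmetric cube arrays. The labels and their depths are independent of the level. The inequalities of section 5.3 provide, in every rank, a description of the kind called a fusion basis in [6]. By Gordan's lemma, they yield finitely many elementary couplings from which all the others are obtained by addition.

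The argument relies on presenting the affine simple roots as roots of height at most two, because (4.3) needs $\deg_i\Pi\le2$. We have not found a substitute for the orthogonal or exceptional algebras, and the problem remains open for them. We have also not settled whether the crystal depth always gives a lower bound, as suggested in [4].

## Appendix A. Crossing a flip.

### A.1. The recurrence in local terms.

Let the flip occur at positions $r,r+1,r+2$, with letters and variables as in (4.1), and put $h=\min(i,j)$. For a pair $(t^g,m)$, let
$$\sigma=\sum_{l>r+2}g_l\alpha_{i_l}=\sum_a\sigma_a\alpha_a .$$
Let $e_1$ be the total exponent of $X$ and $Z$, let $e_2$ be the exponent of $Y$, and let $e_3=m_h-(\sigma,\beta_h)$.

The three terms on the right of (3.1) are $\sigma_i+\sigma_j+e_a$ for $a=1,2,3$. Also, $M_T-\sigma_i$ and $M_{T'}-\sigma_j$ are the exponents $z$ of $Z$ and $z'$ of $Z'$. So (3.1) reads
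$$z+z'=\min(e_1,e_2,e_3).\tag{A.1}$$
Call the pair *balanced* if $e_1=e_2=e_3$.

### A.2. Pointed minors.

Identify a set $J$ with the weight $\sum_{a\in J}\epsilon_a$. For any weight $\eta$, put
$$t^{(l,\eta)}=\prod_{l'\le l}t_{l'}^{\,(w_{l'}^{-1}w_l\eta,\ \alpha_{i_{l'}})}.$$
If $J=[a]$, or if $J=s_a[a]$ with $a=i_{l+1}$, then *the minor $\Delta_{w_lJ,J}(x)$ is pointed at $t^{(l,J)}$.*

To prove this, expand by the Cauchy–Binet formula. The minor is a sum over sequences of sets from $w_lJ$ to $J$. Step $l'$ either leaves the set unchanged, or replaces $i_{l'}+1$ by $i_{l'}$ at the cost of a factor $t_{l'}$.

Because the word is reduced, the sequence $w_{l'}^{-1}w_lJ$ moves whenever it can during the first $l$ steps, and then it has reached $J$. By induction, it is entrywise smallest among all the sequences at every time. It therefore has the fewest remaining moves of each kind, which is the claim.

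The partial product $x_{\le l}=y_{i_1}(t_1)\cdots y_{i_l}(t_l)$ lies in $Bw_lB$. So $\Delta_{w_l[a],[a]}(x_{\le l})$ has no zero on the torus, and it equals the monomial $t^{(l,\omega_a)}$. In particular $P_a=t^{(L,\omega_a)}$.

Let $m(\eta)$ have components $(\eta,\beta_a)$ for $1\le a\le N-2$. The minors above lie in $R(m(J))$. Indeed, a minor with columns $J$ has $\deg_a\le\max(0,(J,\beta_a))$, and here $(J,\beta_a)\ge0$.

Finally, let $l\ge r+2$ and $\eta'=w_{r+2}^{-1}w_l\eta$. The factor of $t^{(l,\eta)}$ involving $X,Y,Z$ is
$$(YZ)^{(\eta',\alpha_i)}(XY)^{(\eta',\alpha_j)},$$
and $\sigma=\eta-\eta'$. So $t^{(l,\eta)}$ is the same function in both charts, and the pair
$$\gamma_l(\eta)=\big(t^{(l,\eta)},m(\eta)\big)$$
is balanced. It is additive in $\eta$.

### A.3. Proof of Lemma 3(a).

Collect the monomials of $f$ that have the same $e_1$, $e_2$ and outside exponents as $t^g$. The substitution (4.1) respects this grading. Omitting the outside variables, their sum is
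$$\bar f=X^{z'}Y^{e_2}Z^{z}\,Q(X,Z)=X'^{\,z}\,Y'^{\,e_1}Z'^{\,z'}(X'+Z')^{e_2-e_1}\,Q(Z',X').$$
Here $Q$ is a form divisible by neither variable. Its degree is $e_1-z-z'$, where $z$ and $z'$ now denote the lowest exponents of $Z$ and $Z'$ in $\bar f$.

Let $\kappa$ be the multiplicity of $X+Z$ in $Q$. Since $f$ is Laurent in both charts, $\kappa\ge e_1-e_2$. We show below that
$$\kappa\ge e_1-e_3.\tag{A.2}$$
Granting this, $z+z'\le\min(e_1,e_2,e_3)$, so that $v_{T'}(f)\le\sigma_j+z'\le M_{T'}$. The hypothesis forces equality throughout. Then $Q$ is a constant times a power of $X+Z$. Hence $f$ is pointed in $\mathbf i'$, and that constant is its leading coefficient in both charts.

We now prove (A.2). Multiplication by $\Pi$ changes neither side, so we may assume that $f$ is a polynomial. Extend $f$ to $BU$ by left $B$-invariance, and multiply by a high power of the lower right principal minors. This gives a polynomial $F$ on $GL_N$ that restricts to $f$ on $U$. It is semi-invariant under left multiplication by $B$, and it is homogeneous in each column, with some weight $\eta$.

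Write $\deg^\pm F$ for the degree in $s$ of $F\big(g(1+sE_{\pm\beta_h})\big)$. Each of these is the degree of $F$ in the column being modified, minus the order of $F$ along the locus where columns $h$ and $h+2$ coincide. Therefore
$$\deg^-F-\deg^+F=(\eta,\beta_h),\qquad\deg^-F=\deg_hf\le m_h.\tag{A.3}$$

Put $F_L=F$. Given $F_l$ on $\overline{Bw_lB}$, define $F_{l-1}(g)$ on $\overline{Bw_{l-1}B}$ as the lowest coefficient in $t$ of $F_l(g\,y_{i_l}(t))$. The products $b\,x_{\le l}$ with $b\in B$ are dense in $Bw_lB$, and $f$ is pointed. So this is the coefficient of $t^{g_l}$, and the weight drops by $g_l\alpha_{i_l}$.

The degree $\deg^+$ does not increase in this step. Indeed,
$$y_{i_l}(t)\,(1+sE_{\beta_h})=b(s,t)\,y_{i_l}(t),$$
where $b(s,t)\in B$ is polynomial and $b(s,0)=1+sE_{\beta_h}$. Hence $F_{l-1}\big(g(1+sE_{\beta_h})\big)$ is a coefficient of $F_l\big(g\,y_{i_l}(t)(1+sE_{\beta_h})\big)$.

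Let $g_3$ run over the $GL_3$ block in rows and columns $h,h+1,h+2$. Then $x_{\le r-1}\,g_3\in\overline{Bw_{r+2}B}$. Let $\Phi(g_3)$ be the coefficient of $\prod_{l<r}t_l^{g_l}$ in $F_{r+2}(x_{\le r-1}\,g_3)$.

The function $\Phi$ is regular on $GL_3$, has weight $\eta-\sigma$, and restricts to $\bar f$. The first identity in (A.3) applies to it as well, so
$$\deg^-\Phi=\deg^+\Phi+(\eta-\sigma,\beta_h)\le\deg^+F+(\eta-\sigma,\beta_h)\le e_3 .$$
On unitriangular $3\times3$ matrices, right multiplication by $1+sE_{-\beta_h}$ fixes $Y$ and $X+Z$, and shifts $Z$ by $\pm s/Y$. The degree of $\bar f$ in $s$ is therefore $e_1-\kappa$. This proves (A.2). ∎

### A.4. Proof of Lemma 3(b).

Let $\Gamma$ be the set of balanced pairs $(t^g,m)$ for which some $f\in R(m)$ is pointed at the function $t^g$ in both charts. It is a monoid, which we write additively. We first show that it contains every balanced pair.

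*Variables before the flip.* Put $D_l=1/t^{(l,\omega_{i_l})}$. This is $t_l^{-1}$ times a monomial in the earlier variables.

We claim that $D_l\in R(0)$. The assignment $xB\mapsto x_{\le l}B$ extends to a morphism of Schubert cells $Bw_0B/B\to Bw_lB/B$. The function $D_l$ is the pullback of the regular function $\Delta_{[i_l],[i_l]}/\Delta_{w_l[i_l],[i_l]}$. So it is a polynomial in the coordinates $\Delta_{I,[a]}/P_a$ of the big cell, and these lie in $R(0)$.

The entry $x_{a+1,a}=\sum_{i_{l'}=a}t_{l'}$ also lies in $R(0)$. Each $t_{l'}$ with $l'<l$ is a Laurent monomial in $D_1,\dots,D_{l-1}$. Hence, for large $A$,
$$f_{l,a}=(D_1\cdots D_{l-1})^A\sum_{l'\ge l,\ i_{l'}=a}t_{l'}\ \in R(0).$$
For $l\le r$ this function is pointed in both charts, at its earliest summand. Using $D_l$ and $f_{l,i_l}$, induction on $l$ gives $(t_l^{\pm1},0)\in\Gamma$ for all $l<r$.

*Variables after the flip.* We show by descending induction that $\gamma_l(\eta)\in\Gamma$ for all $\eta$ and all $l\ge r+2$. For $l=L$, use the functions $P_a^{\pm1}$.

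Suppose it holds for some $l>r+2$, and put $a=i_l$. For $a'\ne a$, the element $\gamma_{l-1}(\omega_{a'})=\gamma_l(\omega_{a'})$ is invertible in $\Gamma$. By section A.2, both $\gamma_{l-1}(\omega_a)$ and $\gamma_{l-1}(s_a\omega_a)$ lie in $\Gamma$. Their sum $\gamma_{l-1}(\omega_{a-1}+\omega_{a+1})$ is invertible, so each of them is invertible. This completes the induction. It also shows that
$$\gamma_l(\omega_a)-\gamma_{l-1}(s_a\omega_a)=\big(t_l,\ m(\alpha_a)\big)$$
is an invertible element of $\Gamma$.

*Balanced pairs.* The invertible elements just found remove all the outside variables from a balanced pair. What remains has the form $\big((YZ)^z(XY)^{z'},m'\big)$ with $m'_h=z+z'$.

There is a weight $\eta$ with $(\eta,\alpha_i)=z$, $(\eta,\alpha_j)=z'$ and $m(\eta)=m'$; its other Dynkin labels are found one after another. The pair then equals $\gamma_{r+2}(\eta)$ up to variables before the flip, so it lies in $\Gamma$.

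*General pairs.* Multiplying $f_{r,i}$ and $f_{r,j}$ by functions already constructed, we obtain $f_X,f_Y\in R(0)$, pointed in both charts. The leading monomials of $f_X$ are $X$ and $Y'$. Those of $f_Y$ are $Y$ and $X'$.

Given $(t^g,m)$, put $\delta_a=e_a-\min(e_1,e_2,e_3)$. Divide $t^g$ by $X^{\delta_1}Y^{\delta_2}$, and lower $m_h$ by $\delta_3$. The resulting pair is balanced, so it is realized by some $f_0$.

The product $f_0f_X^{\delta_1}f_Y^{\delta_2}$ lies in $R(m)$. It is pointed at $t^g$, and it is pointed in $\mathbf i'$. Only $f_0$ contributes to the exponents of $Z$ and $Z'$, so they add up to $\min(e_1,e_2,e_3)$. This is (A.1). ∎
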